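\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Entropy decay for the anharmonic WFP equation]{The Wigner--Fokker--Planck equation with anharmonic confinement: Stationary states and decay of the quantum relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
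We study the Wigner--Fokker--Planck equation for confining polynomial potentials of degree $k\ge4$, in any dimension, without smallness or convexity assumptions. We prove that the quantum relative entropy with respect to the steady state decays exponentially, uniformly over all initial states. The steady state is not explicit, but we show that minus its logarithm is comparable to the power $2/k$ of the energy. The decay follows from a general theorem that requires no detailed balance. A quantum channel with a faithful invariant state $\sigma$, such that $\tr\sigma^\theta<\infty$ for some $\theta<1$, contracts the relative entropy exponentially if and only if it is mixing and $-\log\sigma$ is a geometric Lyapunov function.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle in a potential $V$, in contact with a heat bath, is commonly modelled by the \emph{Wigner--Fokker--Planck equation} (WFP)
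\begin{equation}\label{wfp}
\begin{split}
\partial_tw+\xi\cdot\nabla_xw+\Theta[V]w={}&2\gamma\diver_\xi(\xi w)+D_{pp}\Delta_\xi w\\
&+2D_{pq}\diver_x\nabla_\xi w+D_{qq}\Delta_xw .
\end{split}
\end{equation}
Here $x,\xi\in\R^d$, and the mass and Planck's constant equal one. The unknown is the Wigner transform
\[
w(t,x,\xi)=(2\pi)^{-d}\int_{\R^d}\rho\big(t,x+\tfrac\eta2,x-\tfrac\eta2\big)e^{-\I\xi\cdot\eta}\,d\eta
\]
of a density matrix $\rho(t)$, and $\Theta[V]w$ is the Wigner transform of $\I[V,\rho]$.

For the classical Kramers equation, the approach to equilibrium is measured by the entropy relative to the Gibbs distribution. The corresponding quantity for \eqref{wfp} is the \emph{quantum relative entropy}
\[
D(\rho\|\rho_\infty)=\tr\rho\,(\log\rho-\log\rho_\infty),
\]
where $\rho_\infty$ is the steady state. It is non-increasing in time and controls the trace distance. A decay rate is hard to obtain, because for non-quadratic $V$ there is no formula for $\rho_\infty$ and no detailed balance relation is available.

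Sparber, Carrillo, Dolbeault and Markowich \cite{SCDM} treated quadratic potentials. They used classical entropies of the Wigner function, which they distinguish from the physical entropy. Arnold, Gamba, Gualdani, Mischler, Mouhot and Sparber \cite{AGG} proved exponential convergence in weighted $L^2$ spaces for small smooth perturbations of the harmonic potential, and trace norm convergence without a rate. Arnold, Fagnola and Neumann \cite{AFN} allowed large subquadratic perturbations. They obtained convergence without a rate when the Lindblad condition is strict, and left the case of equality open.

This paper has two aims. The first is to prove
\begin{equation}\label{goal}
D(\rho(t)\|\rho_\infty)\le Ce^{-\lambda t}D(\rho(0)\|\rho_\infty)\qquad\text{for all initial states},
\end{equation}
for confining polynomial potentials of degree $k\ge4$, such as quartic double wells. Equality is allowed in the Lindblad condition. The second is to determine which open quantum systems satisfy \eqref{goal}. Under a mild summability assumption we show that \eqref{goal} holds exactly when all states converge to $\rho_\infty$ and the expectation of $-\log\rho_\infty$ obeys a geometric drift inequality. This is an entropic counterpart of Harris' theorem (for the latter see \cite{CM}).

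To apply the criterion we must identify $-\log\rho_\infty$ up to constant factors. We show that it is comparable to $H^{2/k}$, where $H$ is the energy. The delicate half is the lower bound on $\rho_\infty$. We obtain it from an operator version of Moser's method \cite{Mo} of testing an equation with negative powers of its solution.

Decay of the quantum relative entropy is known in several other settings. Finite-dimensional systems are treated in \cite{GR} and, without detailed balance, in \cite{GG}. Gaussian semigroups are treated in \cite{CaMa,LWW}, and GNS-symmetric semigroups with finite completely positive mixing time in \cite{GJLL}. Hypercontractivity or hyperboundedness is used as a sufficient condition in \cite{Sa,GW}, and for KMS-symmetric Gibbs samplers in infinite dimension in \cite{BRS}. Our criterion assumes neither symmetry nor hypercontractivity, and it is also necessary. Its proof removes an additive defect from an entropy inequality. This strategy goes back to Rothaus \cite{Ro}; see \cite{MW} for classical non-equilibrium steady states and \cite{CPS} for KMS-symmetric generators. To our knowledge, \eqref{goal} was not known for \eqref{wfp} with any non-quadratic potential.

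Section \ref{s2} states the results. In Section \ref{s3} we set up a calculus with exponential weights and construct the semigroup. Section \ref{s4} concerns the steady state. Section \ref{s5}, which is independent of Sections \ref{s3} and \ref{s4}, contains the entropy estimates for a general channel. The proofs are completed in Section \ref{s6}, and one technical lemma is proved in Appendix \ref{app}.

\section{Setting of the problem and main results}\label{s2}

\subsection{Basic definitions}
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. A \emph{state} is a non-negative operator of trace one, and it is \emph{faithful} if it is injective. A \emph{channel} is a completely positive, trace preserving map on the trace class. Inequalities between unbounded operators are meant in the sense of forms. We often use that $\log t$ and $t^\alpha$, $0<\alpha\le1$, are operator monotone.

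Let $\rho$ and $\sigma$ be states with eigenvalues $\rho_i,\sigma_j$ and orthonormal eigenbases $u_i,e_j$, with $\sigma$ faithful. Then
\begin{equation}\label{Ddef}
D(\rho\|\sigma)=\sum_{i,j}|\langle u_i,e_j\rangle|^2\,\sigma_j\,h(\rho_i/\sigma_j),\qquad h(r)=r\log r-r+1 .
\end{equation}
This functional is convex and lower semicontinuous in $\rho$. It does not increase when a channel is applied to both arguments, and it satisfies Pinsker's inequality $\|\rho-\sigma\|_1^2\le2D(\rho\|\sigma)$; see \cite{OP}.

We make two assumptions on \eqref{wfp}.
\begin{itemize}
\item[(A1)] $\gamma>0$, $D_{pp}>0$, and the Lindblad condition holds:
\[
\mathfrak d:=D_{pp}D_{qq}-D_{pq}^2-\gamma^2/4\ge0 .
\]
\item[(A2)] $V$ is a real polynomial of degree $k\ge4$ whose leading homogeneous part $V_k$ is positive on $\R^d\setminus\{0\}$.
\end{itemize}
In particular $D_{qq}>0$. Let $p=-\I\nabla$ and, for $j=1,\dots,d$,
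\[
L_j=\sqrt{2D_{pp}}\,x_j+\frac{\I\gamma-2D_{pq}}{\sqrt{2D_{pp}}}\,p_j,\qquad L_{d+j}=\sqrt{2\mathfrak d/D_{pp}}\;p_j .
\]
In terms of $\rho$, equation \eqref{wfp} reads (see \cite[\S2]{AFN})
\begin{gather}
\partial_t\rho=\LL\rho:=G\rho+\rho G^*+\sum_{\ell=1}^{2d}L_\ell\rho L_\ell^*,\label{lind}\\
G=-\I\Big(\tfrac12|p|^2+V+\tfrac\gamma2(x\cdot p+p\cdot x)\Big)-\tfrac12\sum_\ell L_\ell^*L_\ell .\notag
\end{gather}
The formal adjoint is $\LL^*B=G^*B+BG+\sum_\ell L_\ell^*BL_\ell$. Since $[L_j,L_j^*]=2\gamma$ for $j\le d$, we have $\LL1=2\gamma d$.

For $b\in\R$ we set
\[
H_b=\tfrac12|p|^2+V+\tfrac b2(x\cdot p+p\cdot x)+c_b ,
\]
with a constant $c_b$ such that $H_b\ge1$. Thus $H_0$ is the energy, up to a constant. The semigroup of channels $U_t$ that solves \eqref{lind} is constructed in Proposition \ref{semigroup}.

\subsection{Main results}

\begin{theorem}\label{th1}
Assume {\rm(A1)} and {\rm(A2)}.
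\begin{itemize}
\item[(i)] There is exactly one stationary state $\rho_\infty$. It is faithful, its Wigner function is a Schwartz function, and $\|U_t\rho-\rho_\infty\|_1\to0$ as $t\to\infty$ for every state $\rho$.
\item[(ii)] There are $c,C>0$ such that
\begin{equation}\label{twosided}
c\,H_0^{2/k}-C\ \le\ -\log\rho_\infty\ \le\ C\,H_0^{2/k}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
Assume {\rm(A1)} and {\rm(A2)}. There are $C,\lambda>0$ such that, for all states $\rho$ and all $t\ge0$,
\[
D(U_t\rho\|\rho_\infty)\le Ce^{-\lambda t}D(\rho\|\rho_\infty).
\]
The right-hand side is finite if and only if $\tr\rho H_0^{2/k}<\infty$, and
\[
\|U_t\rho-\rho_\infty\|_1^2\le Ce^{-\lambda t}\tr\rho H_0^{2/k}.
\]
\end{theorem}

Theorem \ref{th2} follows from Theorem \ref{th1} and the next result.

\begin{theorem}\label{th3}
Let $\sigma$ be a faithful state on a separable Hilbert space, with $\tr\sigma^\theta<\infty$ for some $\theta\in(0,1)$, and put $K=-\log\sigma$. For a channel $\Phi$ with $\Phi\sigma=\sigma$, the following are equivalent.
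\begin{itemize}
\item[(a)] There are $C,\lambda>0$ such that $D(\Phi^n\rho\|\sigma)\le Ce^{-\lambda n}D(\rho\|\sigma)$ for all states $\rho$ and all $n\ge0$.
\item[(b)] $\|\Phi^n\rho-\sigma\|_1\to0$ for every state $\rho$, and there are $n_0\ge1$, $\eta\in(0,1)$ and $C$ such that
\[
\tr(\Phi^{n_0}\rho)K\le\eta\tr\rho K+C\qquad\text{for all states }\rho .
\]
\end{itemize}
\end{theorem}

\begin{remark}
No rate of convergence is assumed in (b). If $\sigma$ is a Gibbs state and $\Phi$ is mixing, Theorem \ref{th3} says that the free energy relaxes exponentially if and only if the energy satisfies a geometric drift inequality.
\end{remark}

\begin{remark}
Let $\varphi$ be a normalized eigenfunction of $H_0$ with eigenvalue $E$. By \eqref{twosided} and Jensen's inequality, $\langle\varphi,\rho_\infty\varphi\rangle\ge\exp(-CE^{2/k})$. So the steady state is never thermal: it populates high levels far more than any Gibbs state does.
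\end{remark}

\begin{remark}
Our constants are not explicit, and we do not track their dependence on $d$ or on Planck's constant. We do not claim that $C=1$ is possible in Theorem \ref{th2}. The perturbed harmonic potentials of \cite{AGG,AFN} do not satisfy (A2), and we leave \eqref{goal} open for them.
\end{remark}

\section{Basic properties of the operator $\LL$}\label{s3}

\subsection{Functional framework}
Fix $b\in\R$ and write
\[
H=H_b,\qquad\alpha=\tfrac2k,\qquad\kappa=\tfrac12+\tfrac1k,\qquad W=H^\alpha .
\]
Note that $\alpha<\kappa<1$. Up to a gauge transformation, $H$ is a Schr\"odinger operator whose potential satisfies (A2). It is standard (see e.g.\ \cite{NR}) that $H$ has discrete spectrum with eigenvalues of power growth, and that the graph norms of the powers $H^n$ define the Schwartz space $\mathcal S$. As a form, $H$ is comparable to $1+|p|^2+|x|^k$. Hence the operators $H_b^\alpha$ for different $b$ are comparable.

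We give $x_j$ the \emph{weight} $1/k$ and $p_j$ the weight $1/2$. A polynomial in $x,p$ has weight $\le m$ if it is a sum of monomials of total weight $\le m$. If $q$ has weight $\le m$, then $[H,q]$ has weight $\le m+1-\kappa$.

On Weyl symbols that are at most quadratic in $\xi$, the operators $\LL$ and $\LL^*$ act like the classical Fokker--Planck operator and its adjoint. Using $x\cdot\nabla V_k=kV_k$, we find
\begin{equation}\label{LH}
\LL^*H=(b-2\gamma)|p|^2-bkV_k+q,\qquad(\LL-2\gamma d)H=-\LL^*H+q',
\end{equation}
where $q$ and $q'$ have weight $<1$.

Let $\GG$ be the intersection of the domains of $e^{aW}$, $a>0$. Let $\OO^m$ be the set of linear maps $B:\GG\to\GG$ such that
\[
H^re^{aW}Be^{-aW}H^{-r-m}\quad\text{is bounded in $L^2$ for all }a,r\in\R .
\]
By interpolation, these bounds are locally uniform in $(a,r)$. We have $\OO^m\OO^{m'}\subset\OO^{m+m'}$ and $H^z\in\OO^z$. Every $B\in\OO^m$ satisfies $|\langle\psi,B\psi\rangle|\le C\langle\psi,H^m\psi\rangle$. We write
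\[
\OO^{m-}=\bigcup_{\e>0}\OO^{m-\e},\qquad B^{(a)}=e^{aW}Be^{-aW}.
\]

\begin{lemma}\label{poly}
{\rm(i)} Polynomials of weight $\le m$ belong to $\OO^m$.

{\rm(ii)} If $\psi$ is in the domain of $e^{aW}$ for some $a>0$, then $e^{|x|}\psi\in L^2$.
\end{lemma}

The proof is given in Appendix \ref{app}.

\begin{lemma}\label{comm}
Let $q$ be a polynomial of weight $\le m$, and let $z,a\in\R$. Then
\[
[H^z,q]\in\OO^{(m+z)-},\qquad[W,q]-\alpha H^{\alpha-1}[H,q]\in\OO^{(m+\alpha-\kappa)-},\qquad q^{(a)}-q\in\OO^{m-}.
\]
\end{lemma}

\begin{proof}
Let $R_\tau=(H+\tau)^{-1}$. For $0<z<1$ and $c_z=\pi^{-1}\sin\pi z$,
\[
H^z=c_z\int_0^\infty\tau^{z-1}(1-\tau R_\tau)\,d\tau,\qquad zH^{z-1}=c_z\int_0^\infty\tau^zR_\tau^2\,d\tau .
\]
For $0\le\vartheta\le1$ we have $R_\tau\in\OO^{-\vartheta}$, with bound $(1+\tau)^{\vartheta-1}$. So if $q_1,\dots,q_n$ are polynomials of total weight $\le m$, then
\begin{equation}\label{resint}
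\int_0^\infty\tau^zR_\tau q_1R_\tau\cdots q_nR_\tau\,d\tau\in\OO^{m+z-n+\e}\qquad\text{for all }\e>0 .
\end{equation}
Since $qR_\tau=R_\tau q+R_\tau[H,q]R_\tau$, this gives
\begin{equation}\label{lead}
c_z\int_0^\infty\tau^zR_\tau qR_\tau\,d\tau-zH^{z-1}q\in\OO^{(m+z-1)-}.
\end{equation}
Now $[H^z,q]=c_z\int_0^\infty\tau^zR_\tau[H,q]R_\tau\,d\tau$. Applying \eqref{lead} to $[H,q]$ proves the second assertion, and the first one for $0<z<1$. Other values of $z$ follow from the Leibniz rule. The third assertion follows from $q^{(a)}-q=\int_0^a[W,q]^{(a')}da'$ and $\alpha<\kappa$.
\end{proof}

Thus, up to terms of lower order, products of polynomials and powers of $H$ may be reordered, and they are unchanged by conjugation with $e^{aW}$.

\begin{proposition}\label{chain}
Let $\MM=\LL^*$ or $\MM=\LL-2\gamma d$, and let $a,a'\in\R$. Modulo $\OO^{\alpha-}$,
\begin{equation}\label{ito}
\big(\MM(e^{aW})e^{-aW}\big)^{(a')}\equiv a\alpha\,H^{\frac{\alpha-1}2}\MM(H)H^{\frac{\alpha-1}2}
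+a^2\alpha^2D_{qq}\,H^{\alpha-1}|\nabla V_k|^2H^{\alpha-1}.
\end{equation}
Both terms on the right belong to $\OO^\alpha$.
\end{proposition}

\begin{proof}
Put $J_\ell=L_\ell$ in the first case and $J_\ell=L_\ell^*$ in the second. Then $\MM1=0$ and
\[
\MM(BB')=\MM(B)B'+B\MM(B')+\sum_\ell[B,J_\ell^*][J_\ell,B'] .
\]
Applied to $R_\tau(H+\tau)=1$, this gives
\[
\MM(R_\tau)=-R_\tau\MM(H)R_\tau+\sum_\ell R_\tau[H,J_\ell^*]R_\tau[J_\ell,H]R_\tau .
\]
The polynomials $\MM(H)$ and $[J_\ell,H]$ have weights $\le1$ and $\le1-1/k$, respectively. By \eqref{resint} and \eqref{lead},
\[
\MM(W)=-c_\alpha\int_0^\infty\tau^\alpha\MM(R_\tau)\,d\tau\equiv\alpha H^{\alpha-1}\MM(H)\pmod{\OO^{\alpha-}}.
\]
The product rule also gives
\[
\frac d{da}\big(\MM(e^{aW})e^{-aW}\big)=\MM(W)^{(a)}+\sum_\ell\big((J_\ell^*)^{(a)}-J_\ell^*\big)[J_\ell,W]^{(a)} .
\]
By Lemma \ref{comm}, modulo $\OO^{(\alpha/2)-}$,
\[
[J_\ell,W]^{(a)}\equiv\alpha[J_\ell,H]H^{\alpha-1},\qquad(J_\ell^*)^{(a)}-J_\ell^*\equiv a\alpha H^{\alpha-1}[H,J_\ell^*],
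\]
and these operators belong to $\OO^{\alpha/2}$. Finally, $\sum_\ell[H,J_\ell^*][J_\ell,H]=2D_{qq}|\nabla V_k|^2$ up to terms of lower weight. Integration in $a$ proves \eqref{ito} for $a'=0$, and Lemma \ref{comm} gives the general case.
\end{proof}

\subsection{Semigroup properties}
From here until the end of Section \ref{s42} we take $b=\gamma$. By \eqref{LH}, $\LL^*H=-2\gamma H-\gamma(k-2)V_k$ up to terms of weight $<1$. Hence, on $\GG$,
\begin{equation}\label{lyap1}
\LL^*H\le-\gamma H+C .
\end{equation}
Proposition \ref{chain} then gives, for $a>0$ and some $\e>0$,
\[
e^{-aW/2}\LL^*(e^{aW})e^{-aW/2}\le(-a\alpha\gamma+C_1a^2)W+C_aH^{\alpha-\e},
\]
with $C_1$ independent of $a$. So there is $a_0>0$ such that, on $\GG$,
\begin{equation}\label{lyap2}
\LL^*e^{aW}\le-e^{aW}+C_a\qquad(0<a\le a_0).
\end{equation}

We call an operator $Y$ \emph{regular} if all norms $\|H^nYH^n\|_1$ are finite, that is, if its kernel is a Schwartz function. A \emph{regular solution} is a solution of \eqref{lind} that is $C^1$ in time in all these norms. We call $\rho\ge0$ \emph{localized} if $\tr\rho e^{aW}<\infty$ for some $a>0$.

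\begin{proposition}\label{semigroup}
Regular solutions are determined by their initial data. There is a unique strongly continuous semigroup of channels $U_t$ such that $U_t\rho$ is a regular solution for every localized $\rho$. For all states $\rho$ and $0<a\le a_0$,
\begin{equation}\label{moments}
\tr(U_t\rho)H\le e^{-\gamma t}\tr\rho H+C,\qquad\tr(U_t\rho)e^{aW}\le e^{-t}\tr\rho e^{aW}+C_a .
\end{equation}
There is a stationary state $\sigma$. It is regular and satisfies $\LL\sigma=0$ and $\sigma\le Ce^{-a_0W}$.
\end{proposition}

\begin{proof}
We use a Galerkin scheme (cf.\ \cite{RR}). Let $\Pi=\one_{H\le E}$. On operators $Y=\Pi Y\Pi$, the map $\LL_EY=\Pi\LL(Y)\Pi$ generates a completely positive semigroup $U_t^E$. If $F\in\{1,H,e^{aW}\}$, then $0\le\Pi F\le F$, and so $\LL_E^*(\Pi F)\le\Pi\LL^*(F)\Pi$. Hence $U_t^E$ does not increase the trace. By \eqref{lyap1} and \eqref{lyap2}, it satisfies \eqref{moments} uniformly in $E$.

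Lemma \ref{poly} gives $\|H^n\LL(Y)H^n\|_1\le C_n\|H^{n+1}YH^{n+1}\|_1$. Let $\rho(t)$ be a regular solution, or a Galerkin solution at a level $E'>E$. Then $\Pi\rho(t)\Pi$ solves the equation at level $E$ with the source term $\Pi\LL(\rho-\Pi\rho\Pi)\Pi$. By Duhamel's formula,
\[
\big\|\Pi\rho(t)\Pi-U_t^E(\Pi\rho(0)\Pi)\big\|_1\le\frac CE\int_0^t\|H^2\rho(t')H^2\|_1\,dt' .
\]
This proves uniqueness of regular solutions.

For localized $\rho$, all norms $\|H^nU_t^E(\Pi\rho\Pi)H^n\|_1$ are bounded uniformly in $E$ and $t$. So $U_t^E(\Pi\rho\Pi)$ converges as $E\to\infty$, locally uniformly in $t$, first in trace norm and then in all these norms. The limit $U_t\rho$ is a regular solution, and its trace is constant. The maps $U_t$ extend by density to channels, and \eqref{moments} follows by lower semicontinuity. The semigroup property follows from uniqueness.

The states with $\tr\rho e^{a_0W}\le C$ form a compact convex set. As in \cite{FR}, any limit point $\sigma$ of the time averages of an orbit in such a set is stationary. It satisfies $\tr\sigma e^{a_0W}<\infty$, which implies the remaining claims.
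\end{proof}

\section{Study of the steady state}\label{s4}

Throughout this section, $\sigma$ is the stationary state from Proposition \ref{semigroup}.

\subsection{Mathematical preliminaries}
Let $\mathcal N=1+|x|^2+|p|^2$. The operator $\sum_{j\le d}L_jL_j^*$ equals $\gamma d$ plus the Weyl quantization of a positive definite quadratic form. Hence
\begin{equation}\label{creation}
\|\mathcal N^{1/2}\psi\|^2\le C\sum_{j\le d}\|L_j^*\psi\|^2,\qquad\psi\in\mathcal S .
\end{equation}

\begin{lemma}\label{resolvent}
Let $\rho(t)\ge0$ be a regular solution, let $s>0$, and put $T=s(\rho(t)+s)^{-1}$. For $\phi\in\mathcal S$,
\begin{equation}\label{Tid}
\frac d{dt}\langle\phi,T\phi\rangle+\sum_\ell\|T^{-1/2}L_\ell^*T\phi\|^2+2\re\langle T\phi,G\phi\rangle=2\gamma d\,\|T\phi\|^2 .
\end{equation}
Moreover, for almost every $t$ the following holds: if $\ker\rho(t)=L^2(\Omega)$ for a measurable set $\Omega\subset\R^d$, then $\Omega$ or its complement is a null set.
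\end{lemma}

\begin{proof}
Since $T=1-s^{-1}\rho T$, the operator $T$ preserves $\mathcal S$. From $\rho=sT^{-1}-s$ we get
\[
\dot T=-s^{-1}T\LL(\rho)T=-T\LL(T^{-1})T+2\gamma d\,T^2,
\]
which is \eqref{Tid}.

Take $\phi=e^{-|x|^2}$. Since $0\le T\le1$, \eqref{Tid} and \eqref{creation} bound $\int_0^{t_0}\|\mathcal N^{1/2}T\phi\|^2dt$ uniformly in $s$, for each $t_0$. As $s\to0$, $T$ converges strongly to the projection $T_0$ onto $\ker\rho(t)$. By Fatou's lemma, $\nabla(T_0\phi)\in L^2$ for almost every $t$. If $T_0=\one_\Omega$, then $\one_\Omega$ has a locally square integrable gradient, so it is constant.
\end{proof}

\begin{lemma}\label{support}
Let $\psi$ be an eigenvector of a localized operator, with non-zero eigenvalue. If $\phi\in L^2$ is orthogonal to $q(x)\psi$ for all polynomials $q$, then $\bar\phi\psi=0$ almost everywhere.
\end{lemma}

\begin{proof}
By Lemma \ref{poly}(ii), $e^{|x|}\bar\phi\psi\in L^1$. So the Fourier transform of $\bar\phi\psi$ is real analytic, and all its derivatives vanish at the origin.
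\end{proof}

\subsection{Faithfulness and convergence}\label{s42}

\begin{proposition}\label{faithful}
The state $\sigma$ is faithful.
\end{proposition}

\begin{proof}
Let $T_0$ be the projection onto $\ker\sigma$. Let $\mathfrak A$ be the space of polynomials $B$ in $x,p$ with $T_0B\sigma=0$. It contains $1$. If $B\in\mathfrak A$, then
\[
0=T_0B\LL(\sigma)B^*T_0=\sum_\ell T_0BL_\ell\,\sigma\,L_\ell^*B^*T_0 ,
\]
so $BL_\ell\in\mathfrak A$ for all $\ell$. It follows that $0=T_0B\LL(\sigma)=T_0BG\sigma$, so $BG\in\mathfrak A$. Therefore $\mathfrak A$ contains the unital algebra generated by $G$ and the $L_\ell$.

Commute $G$ successively with $L_{j_1},\dots,L_{j_{k-1}}$, where all $j_i\le d$. Since $k-1\ge3$, the quadratic terms of $G$ disappear, and we obtain a non-zero multiple of $\partial_{j_1}\cdots\partial_{j_{k-1}}V$. Together with $1$, these functions span all affine functions of $x$. Otherwise there would be $v\ne0$ with $v\cdot\nabla V_k\equiv0$, and then $V_k(v)=0$. So $\mathfrak A$ contains all polynomials in $x$.

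Let $\Omega$ be the common zero set of the eigenfunctions of $\sigma$ with non-zero eigenvalue. Lemma \ref{support} gives $\ker\sigma=L^2(\Omega)$. Since $\sigma\neq0$, Lemma \ref{resolvent} shows that $\Omega$ is a null set.
\end{proof}

\begin{proposition}\label{mixing}
For every state $\rho$, $\|U_t\rho-\sigma\|_1\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
By density we may assume $\rho\le C\sigma$. The orbit is then relatively compact. Let $\zeta\le C\sigma$ be a limit point as $t\to\infty$. We must show that $\zeta=\sigma$.

\emph{Step 1.} Fix $c\in(0,1)$ and put $X=\zeta-c\sigma$. Since $\|U_t\rho-c\sigma\|_1$ is non-increasing, $\|U_tX\|_1$ is constant in $t$. We can write $X=\sigma^{1/2}B\sigma^{1/2}$ with $B$ bounded. Thus $X^2\le C\sigma$ and $|X|\le Ce^{-a_0W/2}$, so the positive and negative parts $X_\pm$ are localized. The regular solutions $\rho_\pm(t)=U_tX_\pm$ satisfy $\|\rho_+-\rho_-\|_1=\tr(\rho_++\rho_-)$. Hence $\rho_+(t)\rho_-(t)=0$ for all $t$.

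Suppose that a polynomial $B$ satisfies $\rho_+B\rho_-=0$ for all $t$. When we differentiate $\tr(\rho_+B\rho_-B^*)=0$, the terms containing $G$ vanish, and we get
\[
\sum_\ell\|\rho_+^{1/2}L_\ell^*B\rho_-^{1/2}\|_2^2+\sum_\ell\|\rho_+^{1/2}BL_\ell\rho_-^{1/2}\|_2^2=0 .
\]
So $L_j^*B$ and $BL_j$ have the same property as $B$. Starting from $B=1$ we reach all normally ordered monomials in $L_j^*,L_j$, $j\le d$, and these span all polynomials. By Lemma \ref{support}, the ranges of $\rho_+(t)$ and $\rho_-(t)$ consist of functions that live on two disjoint subsets of $\R^d$.

\emph{Step 2.} For fixed $t$, the kernels of $U_t\zeta-c\sigma$ for different $c$ are orthogonal for the scalar product $\langle\cdot,\sigma\,\cdot\rangle$. So at most countably many of them are non-trivial. By Fubini's theorem, for almost every $c$ the operator $\rho_+(t)-\rho_-(t)$ is injective for almost every $t$.

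For such $c$ and $t$, the closed ranges of $\rho_\pm(t)$ span $L^2$. By Step 1, $\ker\rho_+(t)$ is therefore of the form $L^2(\Omega)$. Lemma \ref{resolvent} shows that $\rho_+(t)=0$ or $\rho_-(t)=0$ for some $t$. Traces are conserved and $\tr X>0$, so $X_-=0$. Hence $\zeta\ge c\sigma$ for almost every $c<1$, and $\zeta=\sigma$.
\end{proof}

\subsection{A lower bound for the steady state}

\begin{proposition}\label{lower}
Let $H=H_{3\gamma}$ and $W=H^\alpha$. There are $a,C>0$ such that $e^{-2aW}\le C\sigma^{1/4}$.
\end{proposition}

\begin{proof}
We use the calculus of Section \ref{s3} with $b=3\gamma$, and we put $f=e^{-aW}$.

\emph{Step 1.} We claim that, if $a$ is large enough,
\begin{equation}\label{barrier}
\re\big(f^{-1}\LL(f)\big)\ge W-C\qquad\text{on }\GG .
\end{equation}
By \eqref{LH}, up to terms of weight $<1$,
\[
-(\LL-2\gamma d)H=\gamma\big(|p|^2-3kV_k\big)=2\gamma H-\gamma(3+\alpha)\,x\cdot\nabla V_k .
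\]
For $\psi\in\GG$ put $v=a\alpha\,\nabla V_k\,H^{\alpha-1}\psi$. By Proposition \ref{chain} and Lemma \ref{comm}, there is $B\in\OO^{\alpha-}$ such that
\[
\re\langle\psi,f^{-1}\LL(f)\psi\rangle=2a\alpha\gamma\langle\psi,W\psi\rangle-\gamma(3+\alpha)\re\langle x\psi,v\rangle+D_{qq}\|v\|^2+\re\langle\psi,B\psi\rangle .
\]
The sum of the two middle terms is at least $-C\|x\psi\|^2\ge-C_1\langle\psi,W\psi\rangle$, with $C_1$ independent of $a$. Choosing $2a\alpha\gamma=C_1+2$ proves \eqref{barrier}.

\emph{Step 2.} For $s>0$ let
\[
T=s(\sigma+s)^{-1},\qquad Y=Tf,\qquad u(s)=\tr(Tf^2).
\]
The operator $Y$ is regular, and $\|Y\|_2^2\le u(s)$. Sum \eqref{Tid} over $\phi=f\varphi_n$, where $(\varphi_n)$ is an eigenbasis of $H$. This gives
\[
\sum_\ell\|T^{-1/2}L_\ell^*Y\|_2^2+2\re\tr(TGf^2)=2\gamma d\,\|Y\|_2^2 .
\]
Expanding the square, we also have
\[
\|T^{-1/2}[L_\ell^*,Y]\|_2^2=\|T^{-1/2}L_\ell^*Y\|_2^2-2\re\tr(TL_\ell fL_\ell^*f)+\tr(TfL_\ell^*L_\ell f).
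\]
Since $\sum_\ell L_\ell^*L_\ell=-G-G^*$, the two identities combine to
\[
\sum_\ell\|T^{-1/2}[L_\ell^*,Y]\|_2^2+2\re\tr\big(T\LL(f)f\big)=2\gamma d\,\|Y\|_2^2 .
\]
By \eqref{barrier}, $\re(\LL(f)f)\ge f(W-C)f$. Using $T^2\le T\le1$, we obtain
\begin{equation}\label{cacc}
\sum_\ell\|[L_\ell^*,Y]\|_2^2+\|YW^{1/2}\|_2^2\le Cu(s),
\end{equation}
with $C$ independent of $s$.

\emph{Step 3.} Let $\Pi=\one_{H\le E}$. By \eqref{cacc} we can fix $E$, independently of $s$, so that $\|Y(1-\Pi)\|_2^2\le u(s)/4$. We have $L_\ell^*Y\Pi=[L_\ell^*,Y]\Pi+YL_\ell^*\Pi$, and $L_\ell^*\Pi$ is bounded. So \eqref{creation} and \eqref{cacc} give $\|\mathcal N^{1/2}Y\Pi\|_2^2\le C_Eu(s)$.

Let $Q=\one_{\sigma\ge\e}$. Since $\sigma$ is faithful and $\mathcal N^{-1/2}$ is compact, $\|(1-Q)\mathcal N^{-1/2}\|\to0$ as $\e\to0$. Fix $\e$, independently of $s$, so that $\|(1-Q)Y\Pi\|_2^2\le u(s)/4$. Finally, $\|QY\|_2\le\e^{-1}s\|f\|_2$. Altogether,
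\[
\tr(T^2f^2)=\|Y\|_2^2\le\tfrac12u(s)+Cs^2 .
\]
Now $s\,\partial_sT=T-T^2$, so $su'(s)\ge\frac12u(s)-Cs^2$. Integrating $(s^{-1/2}u)'\ge-Cs^{1/2}$ from $s$ to $1$ gives $u(s)\le Cs^{1/2}$ for $s\le1$. Since $u$ is bounded,
\[
\|\sigma^{-1/8}f\|_2^2=c\int_0^\infty s^{-5/4}u(s)\,ds<\infty .
\]
Thus $f=\sigma^{1/8}B$ with $B$ bounded, and $f^2\le\|B\|^2\sigma^{1/4}$.
\end{proof}

\section{Entropy estimates for a general channel}\label{s5}

In this section $\sigma$, $\theta$, $K$ and $\Phi$ are as in Theorem \ref{th3}, and $K_j=-\log\sigma_j$. No constant depends on the states $\rho$ and $\mu$ that appear below.

\subsection{Mathematical preliminaries}
Insert Young's inequality $h(r)\ge ry-e^y$, with $y=(1-\theta)K_j$, into \eqref{Ddef}. This gives the first of the bounds
\begin{equation}\label{DK}
(1-\theta)\tr\rho K-\tr\sigma^\theta\le D(\rho\|\sigma)\le\tr\rho K .
\end{equation}
The second holds because the von Neumann entropy is non-negative.

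We call a state $\mu$ \emph{admissible} if $\mu\ge c\sigma$ for some $c>0$. This property is preserved by $\Phi$. Given such a $\mu$, with eigenvalues $\mu_i$ and eigenbasis $u_i$, write $Y_{ij}=\langle u_i,Ye_j\rangle$ for an operator $Y$, and define
\begin{gather*}
\|Y\|_{\mu,s}^2=\sum_{i,j}\frac{|Y_{ij}|^2}{\mu_i+s\sigma_j},\qquad
[Y]_\mu^2=\sum_{i,j}|Y_{ij}|^2\Big(1+\log_+\frac{\mu_i}{\sigma_j}\Big),\\
N_\mu(Y)^2=\int_1^\infty\|Y\|_{\mu,s}^2\,\frac{ds}s=\sum_{i,j}\frac{|Y_{ij}|^2}{\mu_i}\log\Big(1+\frac{\mu_i}{\sigma_j}\Big).
\end{gather*}
The norms $\|\cdot\|_{\mu,s}$ are those in the integral representation of the relative entropy in \cite{LR}. Directly from the definitions,
\begin{equation}\label{basic}
\begin{aligned}
\|\mu^{1/2}A\|_{\mu,s}&\le\|A\|_2,&N_\mu(\mu^{1/2}A)&\le\|A(K+1)^{1/2}\|_2,\\
\|B\sigma^{1/2}\|_{\mu,s}&\le s^{-1/2}\|B\|_2,\quad&N_\mu(B\sigma^{1/2})&\le\|B\|_2 .
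\end{aligned}
\end{equation}

\begin{lemma}\label{compare}
Let $\rho$ be admissible and $S=\rho^{1/2}-\sigma^{1/2}$. With universal constants,
\[
D(\rho\|\sigma)\le CN_\rho(\rho-\sigma)^2,\qquad[S]_\rho^2+[S]_\sigma^2\le CD(\rho\|\sigma).
\]
\end{lemma}

\begin{proof}
On $(0,\infty)$, the function $h(r)$ is comparable both to $(r-1)^2r^{-1}\log(1+r)$ and to $(\sqrt r-1)^2(1+\log_+r)$. This proves everything except the bound on $[S]_\sigma$.

For that bound, note that $\int_{-1}^1|e^{\I ty}-1|^2t^{-2}dt$ is comparable to $\min(y^2,|y|)$. Hence
\[
[S]_\sigma^2\le C\|S\|_2^2+C\int_{-1}^1\|\sigma^{\I t}S-S\sigma^{\I t}\|_2^2\,\frac{dt}{t^2}.
\]
Now
\[
\sigma^{\I t}S-S\sigma^{\I t}=(\sigma^{\I t}-\rho^{\I t})\rho^{1/2}-\rho^{1/2}(\sigma^{\I t}-\rho^{\I t}).
\]
Each term on the right has squared norm $\sum_{i,j}|\langle u_i,e_j\rangle|^2\rho_i\,|(\rho_i/\sigma_j)^{\I t}-1|^2$. We conclude with the inequality $r\min(\log^2r,|\log r|)\le Ch(r)$.
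\end{proof}

The next lemma is a weighted form of the contraction in Petz's proof of the monotonicity of $D$; see \cite{OP}.

\begin{lemma}\label{petz}
Let $\Psi$ be a power of $\Phi$ and let $\mu$ be admissible. There is a linear contraction $\CC$ on the Hilbert--Schmidt operators such that
\[
\Psi(\mu^{1/2}A)=(\Psi\mu)^{1/2}\,\CC(A),\qquad\|\CC(A)g\|_2^2\le\tr\big(\Psi(A^*A)gg^*\big)
\]
for all bounded $g$. Moreover, for every Hilbert--Schmidt $B$,
\begin{equation}\label{column}
\Psi(B\sigma^{1/2})=B'\sigma^{1/2}\qquad\text{with }\|B'\|_2\le\|B\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi^*(Z)=\mathsf U^*(Z\otimes1)\mathsf U$, with a Stinespring isometry $\mathsf U$. For bounded $Z$,
\begin{align*}
\big|\tr\big(Z^*\Psi(\mu^{1/2}A)g\big)\big|&=\big|\tr\big(A\mathsf U^*(g\otimes1)(Z^*\otimes1)\mathsf U\mu^{1/2}\big)\big|\\
&\le\tr\big(\Psi(A^*A)gg^*\big)^{1/2}\,\|(\Psi\mu)^{1/2}Z\|_2 .
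\end{align*}
Since $\Psi\mu$ is faithful, the operators $(\Psi\mu)^{1/2}Z$ are dense among Hilbert--Schmidt operators. The Riesz representation theorem, with $g=1$, defines $\CC(A)$, and the estimate for general $g$ follows. For \eqref{column}, take $\mu=\sigma$ and pass to adjoints.
\end{proof}

\subsection{Contraction at high values of $K$}
For the rest of this section we assume condition (b) of Theorem \ref{th3}.

\begin{proposition}\label{key}
For every $\delta>0$ there are a power $\Psi$ of $\Phi$ and a number $R$ such that, for all admissible $\mu$ and all Hilbert--Schmidt $A$ with $A=A\one_{K>R}$,
\[
N_{\Psi\mu}\big(\Psi(\mu^{1/2}A)\big)\le\delta\,[A]_\mu .
\]
\end{proposition}

\begin{proof}
Let $\e>0$. By iterating (b) we find a power $\Psi$ and a constant $C_0$ such that $\tr(\Psi\rho)(K+1)\le\e\tr\rho K+C_0$ for all states. Take $R\ge C_0/\e$. Lemma \ref{petz} and monotone convergence give
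\begin{equation}\label{drift}
\|\CC(A)(K+1)^{1/2}\|_2^2\le2\e\,\|AK^{1/2}\|_2^2\qquad\text{whenever }A=A\one_{K>R}.
\end{equation}
Put $\vartheta=(1-\theta)/2$ and $\e_R^2=\sum_{K_j>R}\sigma_j^\theta$. Split $A=A_1+A_2$, where $A_1$ keeps the entries $A_{ij}$ with $\log(\mu_i/\sigma_j)\ge\vartheta K_j$. Constants $C$ in this proof depend only on $\theta$.

\emph{Step 1.} We have $\|A_1K^{1/2}\|_2^2\le\vartheta^{-1}[A]_\mu^2$. So \eqref{basic} and \eqref{drift} give
\[
N_{\Psi\mu}\big(\Psi(\mu^{1/2}A_1)\big)\le C\sqrt\e\,[A]_\mu .
\]

\emph{Step 2.} Let $A'$ be obtained from $A_2$ by setting some entries to zero. We claim that
\begin{equation}\label{step2}
\|\Psi(\mu^{1/2}A')\|_{\Psi\mu,s}\le(C\sqrt\e+\e_R)\|A'\|_2\qquad(s\ge1).
\end{equation}
For $m\ge0$ let $P_m$, $\widetilde P_m$ and $g_m$ be the spectral projections of $K$ for the intervals
\[
(2^mR,\,2^{m+1}R],\qquad(\vartheta2^mR,\,\vartheta2^{m+1}R],\qquad[0,\,\vartheta2^mR],
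\]
respectively. Then $1=g_m+\sum_{l\ge m}\widetilde P_l$, and so $\Psi(\mu^{1/2}A')=(\Psi\mu)^{1/2}A''+B''\sigma^{1/2}$ with
\[
A''=\sum_{l\ge m\ge0}\CC(A'P_m)\widetilde P_l,\qquad B''=\sum_{m\ge0}\Psi(\mu^{1/2}A'P_m)\,g_m\sigma^{-1/2}.
\]
By \eqref{drift}, $\|\CC(A'P_m)\widetilde P_l\|_2\le C\sqrt\e\,2^{(m-l)/2}\|A'P_m\|_2$. Terms with different $l$ are orthogonal, so Young's convolution inequality gives $\|A''\|_2\le C\sqrt\e\,\|A'\|_2$.

The non-zero entries of $A'$ satisfy $\mu_i<\sigma_j^{1-\vartheta}$. Hence
\[
\|\Psi(\mu^{1/2}A'P_m)\|_2\le\|\mu^{1/2}A'P_m\|_1\le\sum_{j:\,P_me_j=e_j}\sigma_j^{(1-\vartheta)/2}\|A'e_j\| .
\]
For each $j$ in this sum, $\|g_m\sigma^{-1/2}\|\le\sigma_j^{-\vartheta/2}$. Therefore
\[
\|B''\|_2\le\sum_{K_j>R}\sigma_j^{\theta/2}\|A'e_j\|\le\e_R\|A'\|_2 ,
\]
and \eqref{step2} follows from \eqref{basic}.

\emph{Step 3.} Let $M>1$. For $s\ge1$ let $A'_s$ keep the entries of $A_2$ with $\mu_i/\sigma_j>s/M$. Write $\mu^{1/2}(A_2-A_s')=B_s\sigma^{1/2}$. Integrating entry by entry gives
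\[
\int_1^\infty\|A'_s\|_2^2\,\frac{ds}s\le(1+\log M)[A]_\mu^2,\qquad\int_1^\infty\|B_s\|_2^2\,\frac{ds}{s^2}\le\frac{\|A\|_2^2}M .
\]
We apply \eqref{step2} to $A_s'$, and \eqref{column} and \eqref{basic} to $B_s$. This yields
\[
N_{\Psi\mu}\big(\Psi(\mu^{1/2}A_2)\big)\le\Big((C\sqrt\e+\e_R)\sqrt{1+\log M}+M^{-1/2}\Big)[A]_\mu .
\]
It remains to choose $M$ large, then $\e$ small, and then $R$ large.
\end{proof}

\subsection{An entropy inequality with a quadratic defect}

\begin{proposition}\label{defect}
There are a power $\Psi$ of $\Phi$ and a constant $C_*$ such that, for all admissible $\rho$,
\[
D(\Psi\rho\|\sigma)\le\tfrac14D(\rho\|\sigma)+C_*\|\rho-\sigma\|_1^2 .
\]
\end{proposition}

\begin{proof}
Let $\delta>0$ and take $\Psi$ and $R$ from Proposition \ref{key}. We may enlarge $R$ so that $e^{-R/2}\le\delta$. Write
\[
D=D(\rho\|\sigma),\quad X=\rho-\sigma,\quad S=\rho^{1/2}-\sigma^{1/2},\quad\omega=\Psi\rho,\quad P=\one_{K>2R}.
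\]
We may assume $D<\infty$. Constants $C$ in this proof are universal.

\emph{Step 1.} Since $X=\rho^{1/2}S+S\sigma^{1/2}$, we have $\omega-\sigma=Y_1+Y_2+Y_3$ with
\[
Y_1=\Psi(X(1-P)),\qquad Y_2=\Psi(\rho^{1/2}SP),\qquad Y_3=\Psi(SP\sigma^{1/2}).
\]
By \eqref{basic} and \eqref{column},
\begin{equation}\label{Y3}
N_\omega(Y_1)\le e^R\|X\|_1,\qquad\|Y_3\|_{\omega,s}\le s^{-1/2}\|S\|_2 .
\end{equation}
Proposition \ref{key} gives $N_\omega(Y_2)\le\delta[S]_\rho$. Next,
\[
Y_3^*=\Psi(\sigma^{1/2}PS\one_{K>R})+\Psi(\sigma^{1/2}PS\one_{K\le R}).
\]
To the first term we apply Proposition \ref{key} with $\mu=\sigma$. To the second we apply \eqref{column}, noting that $\|\sigma^{1/2}PS\one_{K\le R}\sigma^{-1/2}\|_2\le e^{-R/2}\|S\|_2$. With Lemma \ref{compare}, we arrive at
\begin{equation}\label{beta}
N_\omega(Y_1)+N_\omega(Y_2)+N_\sigma(Y_3^*)\le C\beta,\qquad\beta:=e^R\|X\|_1+\delta\sqrt D .
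\end{equation}

\emph{Step 2.} We show that $\|\omega-\sigma\|_{\omega,1}\le C\beta$. Let $Z$ be bounded and self-adjoint. The Cauchy--Schwarz inequality and $\|Y\|_{\mu,1}\le CN_\mu(Y)$ give
\[
|\tr ZY|\le CN_\mu(Y)\big(\tr(\mu+\sigma)Z^2\big)^{1/2}.
\]
Since $|\tr ZY_3|=|\tr ZY_3^*|$, it follows from \eqref{beta} that
\begin{equation}\label{tests}
|\tr Z(\omega-\sigma)|\le C\beta\big(\tr(\omega+\sigma)Z^2\big)^{1/2}.
\end{equation}

Alberti's formula \cite{Al} states that
\[
\|\omega^{1/2}\sigma^{1/2}\|_1^2=\inf_B\ \tr(\omega B)\tr(\sigma B^{-1}),
\]
where $B$ ranges over bounded positive operators with bounded inverse. Given $B$, let $\nu_1$ and $\nu_2$ be its spectral distributions in the states $\omega$ and $\sigma$. Let $z$ be the density of $\nu_1-\nu_2$ with respect to $\nu_1+\nu_2$. Then \eqref{tests} with $Z=z(B)$ gives
\[
2-2\int\sqrt{d\nu_1d\nu_2}\le\int z^2\,d(\nu_1+\nu_2)\le C\beta^2 .
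\]
Hence $\tr(\omega B)\tr(\sigma B^{-1})\ge\big(\int\sqrt{d\nu_1d\nu_2}\big)^2\ge1-C\beta^2$. By H\"older's inequality,
\[
\tr(\omega^{1/2}\sigma^{1/2})=\|\omega^{1/4}\sigma^{1/4}\|_2^2\ge\|\omega^{1/2}\sigma^{1/2}\|_1^2\ge1-C\beta^2 .
\]
Comparing entries, we conclude that
\[
\|\omega-\sigma\|_{\omega,1}^2\le2\|\omega^{1/2}-\sigma^{1/2}\|_2^2\le C\beta^2 .
\]

\emph{Step 3.} Let $M>1$ and split the integral defining $N_\omega$ at $s=M$. For $s\le M$ we use Step 2, and for $s\ge M$ we use \eqref{Y3} and \eqref{beta}. By Lemma \ref{compare},
\[
D(\omega\|\sigma)\le CN_\omega(\omega-\sigma)^2\le C(1+\log M)\beta^2+CD/M .
\]
Choose $M$ large and then $\delta$ small.
\end{proof}

\begin{lemma}\label{uniform}
There are numbers $\e_n\to0$ such that $\|\Phi^n\rho-\sigma\|_1\le\e_nD(\rho\|\sigma)^{1/2}$ for all admissible $\rho$.
\end{lemma}

\begin{proof}
We keep the notation $D,X,S,P$, now with arbitrary $R\ge1$, and put $\tau_R=\|\sigma^{1/2}\one_{K>R}\|_2$. Write $X=\sigma^{1/2}S+S\sigma^{1/2}+S^2$. Then
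\begin{gather*}
\|S\sigma^{1/2}P\|_1\le\tau_R\|S\|_2,\\
\|\sigma^{1/2}SP\|_1\le\tau_R\|S\|_2+\|\one_{K\le R}SP\|_2\le(\tau_R+R^{-1/2})[S]_\sigma .
\end{gather*}
By \eqref{DK}, $\|SP\|_2^2\le2\tr(\rho+\sigma)P\le C(1+D)/R$. Since $\|S\|_2^2\le C\min(1,D)$, this gives $\|S^2P\|_1^2\le CD/R$.

So $X_R=(1-P)X(1-P)$ satisfies $\|X-X_R\|_1\le2\|XP\|_1\le\tau'_R\sqrt D$, where $\tau_R'\to0$ as $R\to\infty$, uniformly in $\rho$. For fixed $R$, the operators $X_R$ lie in a finite-dimensional space. On that space the maps $Y\mapsto\Phi^nY-(\tr Y)\sigma$ have norms $\e_{n,R}$ that tend to zero, by (b). Since $\tr X=0$,
\[
\|\Phi^nX\|_1\le2\tau_R'\sqrt D+\e_{n,R}\|X\|_1 .
\]
Pinsker's inequality finishes the proof.
\end{proof}

\section{Proof of the main theorems}\label{s6}

\begin{proof}[Proof of Theorem \ref{th3}]
Assume (a). By Pinsker's inequality, $\Phi^n\rho\to\sigma$ whenever $D(\rho\|\sigma)<\infty$. Such states are dense, so the convergence holds for all states. By \eqref{DK},
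\[
(1-\theta)\tr(\Phi^n\rho)K\le Ce^{-\lambda n}\tr\rho K+\tr\sigma^\theta ,
\]
which is the drift inequality when $n$ is large.

Assume (b), and let $\rho$ be admissible. Apply Proposition \ref{defect} to $\Phi^n\rho$, and use the monotonicity of $D$ and Lemma \ref{uniform}. This gives
\[
D(\Psi\Phi^n\rho\|\sigma)\le\big(\tfrac14+C_*\e_n^2\big)D(\rho\|\sigma)\le\tfrac12D(\rho\|\sigma)
\]
for some $n$ that does not depend on $\rho$. For a general state, apply this to $(1-c)\rho+c\sigma$ and let $c\to0$, using convexity and lower semicontinuity. Thus a power of $\Phi$ halves the relative entropy of every state. Iteration and monotonicity give (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $\rho_\infty=\sigma$, the state from Proposition \ref{semigroup}. Assertion (i) follows from Propositions \ref{semigroup}, \ref{faithful} and \ref{mixing}. For (ii), take logarithms in
\[
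\sigma\le C\exp(-a_0H_\gamma^\alpha),\qquad\exp(-2aH_{3\gamma}^\alpha)\le C\sigma^{1/4},
\]
and recall that $H_\gamma^\alpha$ and $H_{3\gamma}^\alpha$ are comparable to $H_0^\alpha\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We apply Theorem \ref{th3} to $\Phi=U_1$ and $\sigma=\rho_\infty$. By \eqref{twosided} and the min-max principle, $\tr\sigma^\theta<\infty$ for all $\theta>0$. The convergence required in (b) is Theorem \ref{th1}(i).

For the drift inequality let $H=H_\gamma$ and $F_n=\min(H,n)$. By \eqref{moments}, $U_t^*F_n\le e^{-\gamma t}H+C$. The operator Jensen inequality for the unital map $U_t^*$ and operator monotonicity give
\[
U_t^*(F_n^\alpha)\le(U_t^*F_n)^\alpha\le(e^{-\gamma t}H+C)^\alpha\le e^{-\alpha\gamma t}H^\alpha+C^\alpha .
\]
Let $n\to\infty$ and use both sides of \eqref{twosided}. With $K=-\log\sigma$ we obtain
\[
\tr(U_t\rho)K\le Ce^{-\alpha\gamma t}\tr\rho K+C .
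\]
So (b) holds. Theorem \ref{th3} gives the entropy decay at integer times, and monotonicity extends it to all $t\ge0$. The other assertions follow from \eqref{DK}, \eqref{twosided} and Pinsker's inequality.
\end{proof}

\appendix
\section{Proof of Lemma \ref{poly}}\label{app}

\emph{Step 1.} For $\Lambda\ge1$ let $A=H+\Lambda$. For integers $n\ge0$ put
\[
X_n=\max_j\sup_{0\le r\le n}\|A^rx_jA^{-r-1/k}\|,\qquad P_n=\max_j\sup_{0\le r\le n}\|A^rp_jA^{-r-1/2}\| .
\]
Constants in this appendix do not depend on $\Lambda$. From $|p|^2+|x|^k\le CA$ and operator monotonicity we get $X_0+P_0\le C$. By the three lines theorem, applied on finite spectral subspaces of $H$, it suffices to consider integer $r$ in the suprema.

Let $q=x_j$ or $q=p_j$, with weight $m$. Then
\[
A^{n+1}qA^{-n-1-m}=A^nqA^{-n-m}+A^n[H,q]A^{-n-1-m},
\]
where $[H,x_j]=-\I(p_j+bx_j)$ and $[H,p_j]=\I(\partial_jV+bp_j)$. These commutators have weight $\le m+1-\kappa$, which leaves a spare factor $A^{-\kappa}$ of norm at most $\Lambda^{-\kappa}$. We estimate the monomials of $\partial_jV$ one factor at a time. This involves at most $k-1$ factors and only exponents $r\in[n,n+1]$. Hence
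\begin{align*}
X_{n+1}&\le X_n+C\Lambda^{-\kappa}(X_n+P_n),\\
P_{n+1}&\le P_n+C\Lambda^{-\kappa}\big((1+X_{n+1})^{k-1}+P_n\big).
\end{align*}
By induction, there is $c_0>0$ such that
\begin{equation}\label{scale}
X_n+P_n\le C\qquad\text{for all }n\le c_0\Lambda^\kappa .
\end{equation}

\emph{Step 2.} Let $E'\ge E\ge1$, and use \eqref{scale} with $\Lambda=E'$ and $n=\lfloor c_0E'^\kappa\rfloor$. Since $E'^\kappa-E^\kappa\le(E'-E)E'^{\kappa-1}$, we get
\[
\|\one_{H\ge E'}\,q\,\one_{H\le E}\|\le CE'^m\Big(1-\frac{E'-E}{2E'}\Big)^n\le CE'^me^{-c(E'^\kappa-E^\kappa)} .
\]
For integers $l\ge1$ let $\Pi_l=\one_{[l,l+1)}(H^\kappa)$. The last estimate, its adjoint, and the bound on $X_0+P_0$ give
\[
\|\Pi_{l'}q\Pi_l\|\le C(l+l')^{m/\kappa}e^{-c|l-l'|}.
\]
On the range of $\Pi_l$, the operator $H$ is comparable to $l^{1/\kappa}$, and $W=l^{\alpha/\kappa}+O(1)$ because $\alpha<\kappa$. So the blocks of $H^re^{aW}qe^{-aW}H^{-r-m}$ have norm at most
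\[
C_{a,r}(1+|l-l'|)^{C_r}\exp\big(|a|\,|l-l'|^{\alpha/\kappa}-c|l-l'|\big).
\]
This is summable in $l-l'$, so Schur's test gives $q\in\OO^m$. Taking sums and products proves (i).

\emph{Step 3.} Let $n\ge1$ and use \eqref{scale} with $\Lambda=\max(1,(n/c_0)^{1/\kappa})$. Then
\[
\|x_j^n\psi\|\le C^n\|A^{n/k}\psi\|\le C^n\big(\Lambda^{n/k}\|\psi\|+\|W^{n/2}\psi\|\big)\le C_a^n\,n^{n/2}\|e^{aW}\psi\| ,
\]
where we used $1/(\kappa k)\le1/2$. Summing the exponential series shows that $e^{\tau|x_j|}\psi\in L^2$ for all $\tau>0$ and all $j$. This proves (ii).\hfill$\Box$

\end{document}
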